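# A short proof of Graham's variational formula for the singular Yamabe energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham proved that the obstruction to smoothness in the singular Yamabe problem is, up to a constant, the gradient of the logarithmic coefficient in the volume expansion. We observe that this coefficient is a multiple of the residue of the classical Yamabe action. The theorem then follows by reading off one Laurent coefficient in the textbook first variation of that action. The same computation proves conformal invariance and a pointwise form of the theorem.

## 1. Introduction

### The theorem

Let $\Sigma^n$, $n\ge1$, be a closed hypersurface with unit normal $\nu$ in a Riemannian manifold $(M^{n+1},\bar g)$. All quantities below depend only on jets of $\bar g$ along the hypersurface. So the case $\Sigma=\partial M$, with $\nu$ pointing inward, is included by extending $\bar g$ across the boundary.

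The normal exponential map identifies a one-sided neighbourhood of $\Sigma$ with a collar $C=\Sigma\times[0,\rho)$ on which $\bar g=dr^2+h_r$. We shrink $\rho$ when necessary.

The singular Yamabe problem [LN] asks for a defining function $u$ such that $u^{-2}\bar g$ has scalar curvature $-n(n+1)$. As we recall with proof in Lemma 1, there is a unique function
$$
u=r+u^{(2)}r^2+\dots+u^{(n+1)}r^{n+1}+\mathcal L\,r^{n+2}\log r ,\tag{1}
$$
with coefficients in $C^\infty(\Sigma)$, such that
$$
R_{u^{-2}\bar g}=-n(n+1)+O(r^{n+2}\log r).\tag{2}
$$
The coefficient $\mathcal L$ is the *obstruction* [ACF]. Expand
$$
dv_{u^{-2}\bar g}=r^{-n-1}\big(1+v^{(1)}r+\dots+v^{(n)}r^n+O(r^{n+1}\log r)\big)\,dr\,dv_\Sigma .
$$
The *energy* is $\mathcal E=\int_\Sigma v^{(n)}dv_\Sigma$. Integrating in $r$ shows that $\mathcal E$ is the coefficient of $\log\frac1\epsilon$ in the volume of $\{r>\epsilon\}$.

**Theorem** (Graham [G, Theorem 3.1]). *Let $n\ge1$, and let $F_t:\Sigma\to M$, $0\le t<\delta$, be a smooth family of embeddings with $F_0$ the inclusion. Let $\mathcal E_t$ be the energy of $F_t(\Sigma)$. Write a dot for $\partial_t|_{t=0}$, and put $f=\langle\dot F,\nu\rangle_{\bar g}$. Then*
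$$
\dot{\mathcal E}=(n+2)(n-1)\int_\Sigma f\,\mathcal L\,dv_\Sigma .
$$

### Earlier proofs

Gover and Waldron [GW1] asked whether $\mathcal L$ is variational. The case $n=3$ was treated by explicit computation in [GGHW]. I know of two methods that work in every dimension.

Graham [G] differentiates the volume outside a moving cutoff. He linearizes (2) to obtain an approximate equation for $\dot u$, and uses it to turn a bulk integral into a boundary integral. He then follows the logarithms through $u^{-n}$, $u^{-n-1}$, $\partial_ru$, $\dot u$ and $\partial_r\dot u$. The constant arises as a sum of three contributions, $-(n+1)+(n+1)(n+2)-(n+3)$. Kushtagi and McKeown [KM] extend the result to higher codimension.

Gover and Waldron [GW2] use a smooth approximate solution $\sigma$ and write $\mathcal E$ as an integral of the distribution $\delta^{(n)}(\sigma)$. They also linearize the approximate equation. They evaluate the result with their boundary calculus, which rests on the Laplace–Robin operator, its action on these distributions, and its formal self-adjointness. Juhl and Ørsted [JØ] redevelop this calculus by more classical methods and express $\mathcal E$ as a residue of the meromorphic function $\lambda\mapsto\int\sigma^\lambda dv_{\bar g}$.

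### What is new

Only the proof is new. Both earlier methods differentiate the volume. We differentiate the action density
$$
A(g)=\big(R_g+n(n-1)\big)\,dv_g .
$$
Its conformal Euler–Lagrange expression is $(n-1)(R_g+n(n+1))\,dv_g$. On the smooth approximate solution this density has no pole, and its boundary value is a multiple of $\mathcal L$. Moving the hypersurface changes the metric by a diffeomorphism and by an infinitesimal conformal factor with a simple pole $f/r$. The theorem is therefore the evaluation of a residue at a simple pole.

This removes the step common to both earlier methods: **no equation for the variation of the solution is derived or used.** The proof also needs no cutoff, no distributions, no Laplace–Robin operator and no meromorphic continuation. The logarithm appears only in the definition of $\mathcal L$.

The smooth approximate solution comes from [ACF, GW1], and our residue is an elementary version of the functionals in [GW2, JØ]. The criticality of total scalar curvature is the stated motivation for the proof in [G], following [GH]. We use no result from these papers.

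Besides calculus and normal collars, we use only the classical formula, valid for any metric $\gamma$ in dimension $n+1$,
$$
R_{u^{-2}\gamma}=u^2R_\gamma+2n\,u\Delta_\gamma u-n(n+1)|du|_\gamma^2,\qquad \Delta=\operatorname{div}\nabla .\tag{3}
$$

## 2. The obstruction and the energy

The first lemma is the standard recursion, which is needed in order to define $\mathcal L$ and $\mathcal E$ at all.

**Lemma 1.** *There is a unique $u$ of the form (1) satisfying (2). Let $\sigma=u-\mathcal Lr^{n+2}\log r$ be its polynomial part, and let $g=\sigma^{-2}\bar g$. Then*
$$
\big(R_g+n(n+1)\big)\,dv_g=b\,dr\,dv_\Sigma,\qquad b\in C^\infty(C),\qquad b|_{r=0}=-2n(n+2)\,\mathcal L .\tag{4}
$$
*If $h_r$ depends smoothly on a parameter, so does $\sigma$.*

*Proof.* Put $N(u)=R_{u^{-2}\bar g}+n(n+1)$. On the collar, $\Delta_{\bar g}=\partial_r^2+a\,\partial_r+\Delta_{h_r}$ with $a$ smooth.

Let $s=r+O(r^2)$ be smooth, and let $c\in C^\infty(\Sigma)$. Add to $s$ either $w=c\,r^{k+1}$ with $k\ge1$, or $w=c\,r^{n+2}\log r$. By (3), the leading change in $N$ is $2n\big(r\partial_r^2w-(n+1)\partial_rw\big)$. The other terms, linear or quadratic in $w$, are $O(r^{k+1})$ in the first case and $O(r^{n+2}\log r)$ in the second. Thus
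$$
\begin{aligned}
N(s+c\,r^{k+1})&=N(s)+2n(k+1)(k-n-1)\,c\,r^k+O(r^{k+1}),\\
N(s+c\,r^{n+2}\log r)&=N(s)+2n(n+2)\,c\,r^{n+1}+O(r^{n+2}\log r).
\end{aligned}
$$

By (3), $N(s)$ is smooth and $N(r)=O(r)$. The first line, for $k=1,\dots,n$, determines $u^{(2)},\dots,u^{(n+1)}$ uniquely, and smoothly in any parameter, so that $N(\sigma)=r^{n+1}q$ with $q$ smooth. By the second line, (2) holds exactly when the polynomial part of $u$ is this $\sigma$ and $q|_{r=0}=-2n(n+2)\mathcal L$. Finally, $N(\sigma)\,dv_g=q\,(r/\sigma)^{n+1}dv_{\bar g}$, which gives (4). ∎

Now let $\mu=m\,dr\,dv_\Sigma$ be a density such that $r^jm$ is smooth on $C$ for some $j$. By Taylor's theorem $m$ has an asymptotic Laurent expansion in $r$, which may be differentiated term by term. Let $m_{-1}\in C^\infty(\Sigma)$ be the coefficient of $r^{-1}$, and define
$$
\operatorname{Res}\mu=\int_\Sigma m_{-1}\,dv_\Sigma .
$$
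Using another volume density on $\Sigma$ in place of $dv_\Sigma$ gives the same number. If $r^j\mu_t$ is jointly smooth in $(t,x,r)$, then $\operatorname{Res}$ commutes with $\partial_t$.

Since $u^{-n-1}=\sigma^{-n-1}+O(\log r)$, the definition of the energy reads
$$
\mathcal E=\operatorname{Res}\,dv_g,\qquad g=\sigma^{-2}\bar g .\tag{5}
$$

**Lemma 2.** *For every smooth vector field $Y$ on $C$, we have $\operatorname{Res}\big((\operatorname{div}_gY)\,dv_g\big)=0$.*

*Proof.* Write $dv_g=m\,dr\,dv_\Sigma$ and $Y=Y^0\partial_r+Y^\top$, with $Y^\top$ tangent to the factor $\Sigma$. Then
$$
m\operatorname{div}_gY=\partial_r(mY^0)+\operatorname{div}_{h_0}(mY^\top).
$$
The derivative of a Laurent series has no $r^{-1}$ term. Every coefficient of the second summand is a divergence on the closed manifold $\Sigma$, so it integrates to zero. ∎

## 3. Proof of the theorem

Let $\nu_t$ be the unit normal of $F_t(\Sigma)$ that continues $\nu$. For small $t$, the map $\Phi_t(x,r)=\exp_{F_t(x)}(r\nu_t)$ embeds $C$ as the normal collar of $F_t(\Sigma)$, and $\Phi_0$ is the identity. The vector field $X=\dot\Phi$ is smooth on $C$ and equals $\dot F$ on $\Sigma$.

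Let $\sigma_t=r+O(r^2)$ be given by Lemma 1 for the metric $\Phi_t^*\bar g$. On the fixed collar $C$, put
$$
g_t=\sigma_t^{-2}\,\Phi_t^*\bar g,\qquad g=g_0,\qquad \sigma=\sigma_0 .
$$

**Step 1. The energy is the residue of the action.** We have
$$
A(g_t)=\big(R_{g_t}+n(n+1)\big)\,dv_{g_t}-2n\,dv_{g_t}.
$$
The first summand has no pole, by (4). So (5) gives
$$
\operatorname{Res}A(g_t)=-2n\,\mathcal E_t .\tag{6}
$$

**Step 2. Vary the action.** Since $\partial_t|_{t=0}\Phi_t^*\bar g=\operatorname{Lie}_X\bar g$, the product rule gives
$$
\dot g=\operatorname{Lie}_Xg+2\phi\,g,\qquad \phi=\frac{X\sigma-\dot\sigma}{\sigma}=\frac fr+\text{smooth}.\tag{7}
$$
The last equality holds because $X\sigma=f$, $\dot\sigma=0$ and $\sigma/r=1$ on $\Sigma$.

On $\{r>0\}$ the variation of $A$ is linear in $\dot g$, so we treat the two terms of (7) separately. By diffeomorphism invariance, $\operatorname{Lie}_Xg$ contributes
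$$
\operatorname{Lie}_XA(g)=\operatorname{div}_g\big((R_g+n(n-1))X\big)\,dv_g .
$$
The term $2\phi g$ varies $dv_g$ by $(n+1)\phi\,dv_g$. It varies $R_g$ by $-2\phi R_g-2n\Delta_g\phi$, as one sees from (3) with $\gamma=g$ and $u=e^{-t\phi}$. Adding these contributions gives
$$
\dot A=(n-1)\,\phi\,\big(R_g+n(n+1)\big)\,dv_g+(\operatorname{div}_gY)\,dv_g ,\tag{8}
$$
where $Y=(R_g+n(n-1))X-2n\nabla^g\phi$. The field $Y$ is smooth on $C$, because $R_g$ and $\nabla^g\phi=\sigma^2\nabla^{\bar g}\phi$ are.

**Step 3. Take the residue.** The density $r^{n+1}A(g_t)$ is jointly smooth, so we may differentiate (6) under $\operatorname{Res}$. The divergence in (8) drops out by Lemma 2. By (4) and (7), what remains has at most a simple pole, and
$$
-2n\,\dot{\mathcal E}=(n-1)\operatorname{Res}\big(\phi\,b\,dr\,dv_\Sigma\big)=-2n(n-1)(n+2)\int_\Sigma f\,\mathcal L\,dv_\Sigma .
$$
Divide by $-2n$. ∎

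## 4. Complements

**Conformal invariance.** The same computation shows that $\mathcal E$ depends only on the conformal class of $\bar g$. This is proved by a separate argument in [G, Proposition 2.1].

Keep $\Sigma$ fixed and let $\bar g_t=e^{2t\omega}\bar g$. Let $\Phi_t$ be the normal exponential map of $\bar g_t$, let $\sigma_t$ be given by Lemma 1 for $\Phi_t^*\bar g_t$, and put $g_t=\sigma_t^{-2}\Phi_t^*\bar g_t$. Then $\dot g=\operatorname{Lie}_Xg+2\phi g$ with
$$
\phi=\omega+\frac{X\sigma-\dot\sigma}{\sigma}.
$$
This function is smooth, because now $X=0$ on $\Sigma$. Equations (6) and (8) hold as before, and the first term of (8) has no pole. Hence $\dot{\mathcal E}=0$. Any $\bar g_t$ can serve as the initial metric, so $\mathcal E$ is constant along the path from $\bar g$ to $e^{2\omega}\bar g$.

**A pointwise form.** In Section 3, take the coefficient of $r^{-1}$ without integrating over $\Sigma$. In the notation of Lemma 2 this gives
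$$
\partial_t\big|_{t=0}\,F_t^*\big(v^{(n)}_t\,dv_{F_t(\Sigma)}\big)=\Big((n+2)(n-1)\,f\mathcal L-\tfrac1{2n}\operatorname{div}_{h_0}\big[(mY^\top)_{-1}\big]\Big)\,dv_\Sigma ,
$$
with $Y$ as in (8). This identity is local, so it also holds for noncompact or immersed hypersurfaces with a chosen unit normal.

**A check of the sign and the constant.** Let $n=2$, and let $M$ be the product of a flat disc of radius $a$ and a circle of length $\ell$. Direct computation from (3) gives
$$
\sigma=r-\frac{r^2}{4a}-\frac{r^3}{6a^2},\qquad R_g+6=-\frac{r^3}{2a^3}+O(r^4),\qquad \mathcal L=\frac1{32a^3},\qquad v^{(2)}=\frac1{8a^2}.
$$
Hence $\mathcal E=\pi\ell/(4a)$. Moving the boundary inward at unit speed gives $\dot{\mathcal E}=\pi\ell/(4a^2)$. This equals $4\int_\Sigma\mathcal L\,dv_\Sigma$, as the theorem asserts.
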